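\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem \ref{mainTheorem}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\title{Finiteness of Calabi--Yau zero loci in GIT quotients and Fano varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in each dimension, only finitely many deformation types of Calabi--Yau manifolds are cut out in projective GIT quotients of linear spaces by globally generated tautological bundles with anticanonical determinant, once we bound the semisimple rank through which the gauge group acts on each irreducible summand. The codimension, the number of gauge factors and the charges are arbitrary.

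The result holds in every weak Fano ambient space. A variant applies to completely reducible homogeneous bundles on arbitrary products of Grassmannians $G(k_i,N_i)$ with $k_i$ bounded, to quiver flag zero loci and to determinantal loci.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Gauged linear sigma models are among the main sources of Calabi--Yau manifolds. In a geometric phase, the manifold is the zero locus of a section of a vector bundle $E$ on a GIT quotient $Y=V/\!/G$. Its Euler number, Hirzebruch genus and elliptic genus are sums of Jeffrey--Kirwan residues, as predicted in physics and proved by Ontani \cite[Theorem 5.1, Proposition 6.2]{Ontani}. There are infinitely many such models in each dimension. One would like to know whether they give infinitely many manifolds, and whether the residue formula takes infinitely many values on connected ones. This is a natural test case for the question, usually attributed to Yau, of whether Calabi--Yau manifolds of given dimension have finitely many deformation types.

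The difficulty is that $\dim Y$ is unbounded. The earlier results known to us deal with it by classification inside a specific class of ambient spaces. Green and H\"ubsch \cite{GH} treated threefold complete intersections in products of projective spaces, which were then listed in \cite{CDLS}. Chen \cite{Chen} proved finiteness for quasismooth weighted complete intersections; see also \cite{Ghirlanda} for fake weighted projective spaces. The finiteness of reflexive polytopes \cite{Batyrev} covers Gorenstein toric Fano ambient spaces of fixed dimension. In the nonabelian case the closest result is due to Inoue, Ito and Miura \cite{IIM}, who proved finiteness for completely reducible homogeneous bundles on a single Grassmannian. Benedetti \cite{Benedetti} classified the examples of low dimension in classical Grassmannians.

Here we prove finiteness without any classification. We consider
\begin{enumerate}
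\item a projective variety $Y$ with Gorenstein canonical singularities, for instance a smooth one,
\item a globally generated vector bundle $E$ on $Y$ of rank $\dim Y-n$, with $\det E=-K_Y$, and
\item a connected component $X$ of the zero scheme of a section of $E$, which is normal of dimension $n\geq1$.
\end{enumerate}
By adjunction $K_X$ is trivial. Given an integer $k\geq 1$, we ask for one of the following two conditions.
\begin{enumerate}[label=(\Alph*)]
\item The divisor $-K_Y$ is big, and $E=\bigoplus_aE_a$, where each $E_a$ is associated with a principal $H_a$-bundle through an irreducible representation of a connected reductive group $H_a$ of semisimple rank at most $k$.
\item We have $E=\bigoplus_a\bigotimes_bF_{ab}$ with all $F_{ab}$ nonzero and globally generated, and the sum of the determinants of those $F_{ab}$ that have rank at most $k$ is big on $X$.
\end{enumerate}
Neither condition bounds the number of summands or their ranks.

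\begin{introthm}
There is a constant $v(n,k)$ such that, under (A) or (B), some nef line bundle $L$ on $Y$ satisfies
\[0<L^n\cdot X\leq v(n,k).\]
The varieties $X$ with canonical singularities obtained in this way, together with their projective crepant resolutions, form a bounded family. In particular, the smooth ones have finitely many deformation types.
\end{introthm}

For fixed $n$ and $k$ we obtain finitely many families of Calabi--Yau $n$-folds from the following constructions, always with $E$ globally generated and $\det E=-K_Y$:
\begin{itemize}
\item all smooth projective quotients $V/\!/G$ by free actions, with $E$ induced by a representation on each irreducible summand of which $G$ acts through semisimple rank at most $k$ (corollary \ref{corGLSM});
\item all quiver flag zero loci with tautological ranks at most $k$ (corollary \ref{corSchur});
\item all completely reducible homogeneous bundles on all products $\prod_iG(k_i,N_i)$ with $k_i\leq k$ (corollary \ref{corGrass}).
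\end{itemize}

\begin{rem}
Our constants are not effective, and we do not know whether the dependence on $k$ can be removed. The method gives nothing if, for example, every summand is a tensor product of two tautological bundles of large rank. In particular it does not replace \cite{IIM}, where there is only one Grassmannian but no bound on $k$.
\end{rem}

The idea is to impose all the equations except a few, chosen so that their determinant is big on $X$. If these few have bounded rank, then $X$ lies in a weak Fano variety of bounded dimension, and known boundedness theorems apply. In the nonabelian case their rank is not bounded, and the main work is to get around this. The paper is organized as follows:
\begin{itemize}
\item section \ref{howToUse} explains how to check the hypotheses and why they are there.
\item In section \ref{sectionZero} we collect some properties of zero loci.
\item In section \ref{sectionBound} we recall the boundedness theorems we need. We deduce a volume bound in which the Calabi--Yau condition may fail along an effective divisor away from $X$.
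\item In section \ref{sectionMain} we prove the theorem. Under (A), a summand with a large highest weight splits into small pieces once enough other equations are imposed. Under (B), we enlarge $Y$ so that a tensor factor becomes a direct summand.
\item Section \ref{sectionExamples} contains the applications.
\end{itemize}

\section*{Notation.}
\textbf{Bundles.} We work over $\mathbb C$, and varieties are irreducible. Line bundles are written additively. The \textit{slope} of a nonzero bundle is the rational divisor class $\mu(E):=\det E/\rk E$. We write $\mathbb P(E)$ for the bundle of lines in $E$, $S^\lambda E$ for the Schur functor of a partition $\lambda$, and $Z(s)$ for the zero scheme of a section.

\textbf{Positivity.} A nef class $L$ is big on an $n$-dimensional subvariety $X$ exactly when $L^n\cdot X>0$. This number does not decrease if we add a nef class to $L$. A set of projective varieties is \textit{bounded} if all its members occur as fibers of one projective morphism of schemes of finite type. By stratifying the base, one sees that the smooth members of a bounded set have finitely many deformation types.

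\textbf{Groups.} Principal bundles are \'etale locally trivial. The fundamental weights $\varpi_\alpha$ of a connected reductive group are taken in the rational span of the roots. If the semisimple rank is at most $k$, then $m\varpi_\alpha$ lies in the root lattice for $m:=(k+1)!$.

\section{How to apply the theorem.}\label{howToUse}
Suppose that $Y=V/\!/G$ is a projective quotient by a free action and that $E$ is induced by a representation $K$ of $G$. One has to
\begin{enumerate}
\item check that $\det K=\det V$, which gives $\det E=-K_Y$;
\item check that $E$ is globally generated;
\item for each irreducible summand of $K$, add up the ranks of the simple factors of $G$ that act nontrivially on it, and let $k$ be an upper bound for these sums.
\end{enumerate}
Bigness of $-K_Y$ is automatic here (see corollary \ref{corGLSM}), so (A) holds. The central torus of $G$ does not contribute to $k$. For a general $Y$, note that any bundle of rank at most $k$ is allowed as a summand in (A). Condition (B) holds with $k=1$ whenever $E\otimes L^{-1}$ is globally generated for some globally generated line bundle $L$ that is big on $X$.

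\begin{ex}
The polarization cannot be $-K_Y$. A quintic threefold is cut out in $\mathbb P^N$ by $\mathcal O(5)\oplus\mathcal O(1)^{\oplus N-4}$, and its anticanonical degree $5(N+1)^3$ is unbounded.
\end{ex}

\begin{ex}
Projective K3 surfaces do not form a bounded set, and this shows that the positivity hypotheses are needed. Let $X$ be any K3 surface with a very ample line bundle $A$. The choice $Y=X$, $E=0$ shows that bigness cannot be omitted. Next let $Y=\mathbb P(\mathcal O\oplus A)$, with disjoint sections $X_+$ and $X_-$ whose normal bundles are $A$ and $A^{-1}$. Then $-K_Y=X_++X_-$ is big, so global generation cannot be omitted. Finally, $E=\mathcal O(X_+)$ is big and globally generated, so $\det E=-K_Y$ cannot be weakened to $K_X=0$.
\end{ex}

\section{Zero loci of globally generated bundles.}\label{sectionZero}
In this section $Y$ is a projective variety with Gorenstein canonical singularities and $E$ is a globally generated bundle of rank $\dim Y-n$, with $n\geq 1$. We make no assumption on $\det E$.

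\begin{definition}
A \textit{regular component} of $(Y,E)$ is a connected component of $Z(s)$, for some $s\in H^0(Y,E)$, which is a normal variety of dimension $n$. We call $(Y,E)$ a \textit{Calabi--Yau datum} of dimension $n$ if $\det E=-K_Y$.
\end{definition}

\subsection{Moving a regular component.}
\begin{lem}\label{moving}
For general $s$, the scheme $Z(s)$ is empty or has pure dimension $n$ and Gorenstein canonical singularities. Suppose that $X$ is a regular component and that $C\subset Y$ is a closed set disjoint from $X$. Then:
\begin{enumerate}
\item all regular components have the same intersection numbers with line bundles on $Y$, and the smooth ones are deformation equivalent;
\item for general $s$ the scheme $Z(s)$ is nonempty and disjoint from $C$, and these schemes cover a dense subset of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma:=H^0(Y,E)$ and $\mathcal X:=\{(y,s)\in Y\times \Gamma : s(y)=0\}$. This is a vector bundle over $Y$. It is therefore irreducible of dimension $\dim\Gamma+n$, with Gorenstein canonical singularities. The fibers of the proper map $p:\mathcal X\to\Gamma$ are the schemes $Z(s)$. A general fiber is normal and Gorenstein, and generic smoothness on a resolution of $\mathcal X$ shows that it is canonical.

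Let $\mathcal X\to S\to\Gamma$ be the Stein factorization. The points of the irreducible variety $S$ are the connected components of the fibers of $p$. Since $\mathcal X$ is Cohen--Macaulay, $p$ is flat exactly where its fibers have dimension $n$. The locus where $p$ is flat with normal fibers is open \cite[12.1.6]{EGA}. By properness, the regular components form an open set $S^\circ\subset S$.

A regular component $X\subset Z(s)$ extends to a flat proper family over a small ball around $s$. Nearby fibers are connected because $h^0(\mathcal O_X)=1$. Hence intersection numbers are locally constant on the connected set $S^\circ$. The smooth components form a Zariski open subset of $S^\circ$, which is again connected. This proves (1).

The regular components disjoint from $C$ form a nonempty open set $S'\subset S^\circ$. The map $p$ is flat along $X$, hence dominant, hence surjective. As $\dim(S\setminus S')<\dim\Gamma$, every component of a general fiber lies in $S'$. Finally, the preimage of a dense open subset of $\Gamma$ is dense in $\mathcal X$, so it dominates $Y$.
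\end{proof}

The next lemma lets us impose only some of the equations.

\begin{lem}\label{cutting}
Let $E=E'\oplus E''$, and let $X$ be a regular component disjoint from a closed set $C$. There is a subvariety $Z\subset Y$ with Gorenstein canonical singularities such that
\[\dim Z=n+\rk E',\qquad K_Z=(K_Y+\det E'')|_Z,\]
and there is a regular component $X'$ of $(Y,E)$, disjoint from $C$, which is also a regular component of $(Z,E'|_Z)$.
\end{lem}
\begin{proof}
Take a general section $(s',s'')$. Let $X'$ be a component of its zero scheme, and let $Z$ be the component of $Z(s'')$ containing $X'$. Apply lemma \ref{moving} to $E$ and to $E''$, and use adjunction.
\end{proof}
We call this operation \textit{cutting by $E''$}. It preserves Calabi--Yau data. By lemma \ref{moving} it also preserves the intersection numbers of a regular component with line bundles coming from $Y$.

\subsection{Two facts about degrees.}
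\begin{lem}\label{degree}
Let $X$ be a regular component and $M:=\det E$. Every subvariety $\Phi\subset Y$ containing $X$ satisfies
\[M^n\cdot X\leq M^{\dim\Phi}\cdot\Phi.\]
In particular, if $M$ is big on $X$, then $M$ is big.
\end{lem}
\begin{proof}
Let $X\subset Z(s)$ and $r=\rk E$. The sections $s\wedge s_2\wedge\dots\wedge s_r$ of $M$, with $s_i\in H^0(Y,E)$, have common zero set $Z(s)$. If $\Phi\neq X$, then $\Phi\not\subset Z(s)$, because $X$ is a connected component of $Z(s)$. So one of these sections cuts an effective Cartier divisor on $\Phi$. Let $\Phi'$ be a component of this divisor containing $X$. Since $M$ is nef, $M^{\dim\Phi'}\cdot\Phi'\leq M^{\dim\Phi}\cdot\Phi$. We conclude by induction on $\dim\Phi$.
\end{proof}

\begin{lem}\label{choice}
If a sum of nef classes $L_i$ is big on an $n$-dimensional subvariety $X$, then the sum of at most $n$ of them is big on $X$.
\end{lem}
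\begin{proof}
Some term $L_{i_1}\cdots L_{i_n}\cdot X$ of $(\sum_i L_i)^n\cdot X$ is positive. Keep the classes occurring in it.
\end{proof}

\section{Preliminaries on boundedness.}\label{sectionBound}
\subsection{Results from birational geometry.}
We use the following four theorems.

\begin{theorem}[{Cone theorem, \cite[Theorem 3.7]{KM}}]\label{cone}
If $Z$ is projective and klt, then $\overline{NE}(Z)$ is the sum of $\overline{NE}(Z)_{K_Z\geq0}$ and of rays spanned by rational curves $C$ with $0<-K_Z\cdot C\leq2\dim Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, Corollary 3.9.2]{BCHM}}]\label{bchm}
A projective klt pair $(W,\Delta)$, with $\Delta$ a big $\mathbb Q$-divisor and $K_W+\Delta$ pseudoeffective, has a log terminal model $(W',\Delta')$, and $K_{W'}+\Delta'$ is semiample.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{HMX}}]\label{hmx}
There is a constant $w(d)$ such that $\vol(\Delta)\leq w(d)$ for every projective klt pair $(W,\Delta)$ of dimension at most $d$ with $K_W+\Delta\equiv0$ and all coefficients of $\Delta$ equal to $\frac12$.
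\end{theorem}

\begin{theorem}[{\cite{MST}, \cite[Corollary 1.6]{Birkar}}]\label{polarized}
Fix $n$ and $v$. The projective klt $n$-folds with trivial canonical class that carry a nef and big Cartier divisor of volume at most $v$ form a bounded set.
\end{theorem}

\subsection{A volume bound in bounded dimension.}
\begin{pro}\label{volumeBound}
Let $Z$ be a projective variety of dimension at most $d$ with Gorenstein canonical singularities. Let $Q$ be a globally generated bundle on $Z$, let $M:=\det Q$, and let $X$ be a regular component of $(Z,Q)$, of dimension $n$. Assume that
\[K_Z+M\sim R\]
for an effective divisor $R$, possibly zero, whose support is disjoint from $X$. Then $M^n\cdot X\leq w(d)$.
\end{pro}
\begin{proof}
We may assume $M^n\cdot X>0$, so $M$ is big by lemma \ref{degree}. Let $\pi:W\to Z$ be a resolution. Set $\Delta:=\frac12(H_1+H_2)$ for general members $H_1,H_2$ of the free linear system $|\pi^*M|$. The pair $(W,\Delta)$ is klt and $\Delta$ is big. Since $Z$ is canonical, $K_W+\Delta$ is $\mathbb Q$-linearly equivalent to $\pi^*R$ plus an effective exceptional divisor. By theorem \ref{bchm} there is a log terminal model $(W',\Delta')$, and $K_{W'}+\Delta'$ defines a contraction
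\[W'\to T:=\operatorname{Proj}\bigoplus_{j\geq 0}H^0(Z,jR).\]
For general $t\in T$, the fiber $(W'_t,\Delta'_t)$ is a klt pair with $K_{W'_t}+\Delta'_t\equiv0$ and coefficients $\frac12$. Theorem \ref{hmx} gives $\vol(\Delta'_t)\leq w(d)$.

Let $p:\widehat W\to W$ and $q:\widehat W\to W'$ be a common resolution. The divisor $p^*\Delta$ is nef and $q_*p^*\Delta=\Delta'$. The negativity lemma \cite[Lemma 3.39]{KM} gives $p^*\Delta\leq q^*\Delta'$. For general $t$, the fiber $\widehat W_t$ is irreducible and maps birationally both onto $W'_t$ and onto its image $\Phi_t\subset Z$. Hence, for $t$ in a dense open set $T^\circ\subset T$,
\begin{equation}\label{fiberBound}
M^{\dim\Phi_t}\cdot\Phi_t=\vol\big(p^*\Delta|_{\widehat W_t}\big)\leq\vol(\Delta'_t)\leq w(d).
\end{equation}

It remains to move $X$ into one of the $\Phi_t$. On $Z\setminus\Supp R$ the rational map $Z\dashrightarrow T$ is a morphism $\psi$. Its image lies in the affine open set where the canonical section of $\mathcal O(R)$ does not vanish. By lemma \ref{moving}, some regular component $X'$ is disjoint from $\Supp R$ and meets the dense open set $\psi^{-1}(T^\circ)$. Being complete and connected, $X'$ is mapped to a single point $t\in T^\circ$. Thus $X'\subset\psi^{-1}(t)\subset\Phi_t$. Lemmas \ref{moving} and \ref{degree}, together with \eqref{fiberBound}, give $M^n\cdot X=M^n\cdot X'\leq w(d)$.
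\end{proof}

\section{Finiteness.}\label{sectionMain}
\subsection{Bundles with a large highest weight.}
Here we show that if the dimension of a weak Fano variety is at most a fixed multiple of the rank of $E$, then a large highest weight forces $E$ to split. We use two known facts.
\begin{itemize}
\item A projective klt variety with nef and big anticanonical class is rationally connected \cite{Zhang}.
\item On a smooth projective rationally connected variety, a vector bundle whose pullback by every morphism from $\mathbb P^1$ is trivial is itself trivial \cite{BdS}.
\end{itemize}
For related triviality criteria for flag bundles, see \cite{MOS}.

\begin{pro}\label{splitting}
Given $k$ and $c$, there is an integer $r_0(k,c)$ with the following property. Let $Z$ be a projective variety with Gorenstein canonical singularities and $-K_Z$ big. Let $E$ be a globally generated bundle on $Z$, associated with a principal $H$-bundle $\mathcal P$ through an irreducible representation of a connected reductive group $H$ of semisimple rank at most $k$. Assume that
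\[-K_Z-\det E\ \text{ is nef},\qquad \dim Z\leq c\cdot\rk E.\]
Then $E\simeq F^{\oplus g}$ for a bundle $F$ of rank at most $r_0(k,c)$.
\end{pro}
\begin{proof}
Let $r=\rk E$. Write the highest weight of the representation $V_\lambda$ as
\[\lambda=\mu+\sum_\alpha a_\alpha\varpi_\alpha,\]
where $\alpha$ runs over the simple roots, $a_\alpha\in\mathbb Z_{\geq0}$, and $\mu$ is Weyl invariant. The divisor class induced by $\mu$ is the slope of $E$.

Fix a simple root $\alpha$. Let $P\subset H$ be the corresponding maximal parabolic subgroup containing the negative Borel subgroup, and let $\pi:Z_\alpha:=\mathcal P/P\to Z$. The variety $Z_\alpha$ is projective and smooth over $Z$, so it has canonical singularities. We use the same symbol for a rational character of $P$ and for its divisor class on $Z_\alpha$, and we write $\varpi=\varpi_\alpha$. Then
\begin{equation}\label{anticanonical}
-K_{Z_\alpha}=r\mu+b\varpi+N,
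\end{equation}
where $N=\pi^*(-K_Z-\det E)$ is nef and $b\varpi$ is the relative anticanonical class. The numbers $b$ and $e:=\dim H/P$ are bounded in terms of $k$.

\smallskip\noindent$\bullet$ \textit{The class $\mu+x\varpi$ is nef for some $x\geq a_\alpha$.}
The $P$-module $V_\lambda$ surjects onto the irreducible representation of the Levi subgroup with highest weight $\lambda$. The associated quotient of $\pi^*E$ is globally generated, so its slope is nef. This slope is the average of the weights of the quotient. It is invariant under the Weyl group of the Levi subgroup, and it is congruent to $\lambda$ modulo the span of the roots of that subgroup. For a Weyl invariant scalar product, it therefore equals $\mu+x\varpi$ with
\[x=\frac{(\lambda,\varpi)}{(\varpi,\varpi)}.\]
Since $(\varpi_\beta,\varpi)\geq0$ for every simple root $\beta$, we have $x\geq a_\alpha$.

\smallskip\noindent$\bullet$ \textit{If $a_\alpha>2m(c+e)+b$, then $\varpi$ is nef.}
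Let $z\in\overline{NE}(Z_\alpha)$ satisfy $\varpi\cdot z<0$. The previous step gives $\mu\cdot z\geq x|\varpi\cdot z|$, so by \eqref{anticanonical}
\[-K_{Z_\alpha}\cdot z\geq(rx-b)\,|\varpi\cdot z|>0.\]
Thus $\varpi$ is nonnegative on $\overline{NE}(Z_\alpha)_{K\geq0}$. If $\varpi$ is not nef, theorem \ref{cone} provides a curve $C$ with $\varpi\cdot C<0$ and $-K_{Z_\alpha}\cdot C\leq2(cr+e)$. As $m\varpi$ is Cartier, $|\varpi\cdot C|\geq1/m$. Hence $rx-b\leq2m(cr+e)$. This gives $x\leq2m(c+e)+b$, a contradiction.

\smallskip\noindent$\bullet$ \textit{If $\varpi$ is nef, then $\mathcal P$ induces the trivial bundle for the simple adjoint quotient $\overline H$ of $H$ that has $\alpha$ as a root.}
Call the induced bundle $\overline{\mathcal P}$. The variety $Z_\alpha$ is also a flag bundle of $\overline{\mathcal P}$. For any $f:\mathbb P^1\to Z$, Grothendieck's theorem \cite{Grothendieck} reduces $f^*\overline{\mathcal P}$ to a maximal torus. Let the cocharacter $\nu$ be the degree of this reduction. The torus fixed points of $H/P$ give sections of $f^*Z_\alpha$ on which $\varpi$ has degrees $\langle \sigma\varpi,\nu\rangle$, with $\sigma$ in the Weyl group of $\overline H$. These degrees are nonnegative and their sum over $\sigma$ is zero, so they all vanish. The Weyl orbit of $\varpi$ spans the weight space of $\overline H$, so $\nu=0$.

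Hence the adjoint vector bundle of $\overline{\mathcal P}$ is trivial on every rational curve. Since $-K_Z$ is nef and big, the two facts above show that this bundle is trivial on a resolution of $Z$. By normality it is trivial on $Z$. So $\overline{\mathcal P}$ is a reduction of the trivial $GL(\overline{\mathfrak h})$-bundle, and it is given by a morphism $Z\to GL(\overline{\mathfrak h})/\overline H$. The target is affine, so the morphism is constant and $\overline{\mathcal P}$ is trivial.

\smallskip\noindent$\bullet$ \textit{Conclusion.}
Let $a_0$ be the maximum of $2m(c+e)+b$ over all root systems of rank at most $k$ and all their simple roots. Call a simple factor of $H$ \textit{large} if it has a simple root with $a_\alpha>a_0$. By the last two steps, $\mathcal P$ reduces to the kernel $H'$ of the map from $H$ onto the product of the adjoint groups of the large factors. The group $H'$ is generated by the center of $H$ and the remaining simple factors. Now $V_\lambda$ is a tensor product of irreducible representations of the simple factors, and the center acts by scalars. Its restriction to $H'$ is therefore a direct sum of copies of the tensor product over the remaining factors. Their total rank is at most $k$ and their highest weights have coefficients at most $a_0$. So this tensor product has dimension bounded in terms of $k$ and $c$.
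\end{proof}

\subsection{Turning a tensor factor into a summand.}
The next result controls tensor factors of bounded rank, however large the other factors are.

\begin{pro}\label{tensor}
Let $(Y,E)$ be a Calabi--Yau datum of dimension $n$ with a regular component $X$. Suppose that
\[E=E_0\oplus E_1\oplus\bigoplus_{a\in J}F_a\otimes G_a,\]
where $F_a$ and $G_a$ are globally generated of ranks $f_a\leq g_a$. Then $L:=\det E_1+\sum_{a\in J}\det F_a$ satisfies
\[L^n\cdot X\leq w\Big(n+\rk E_1+\sum_{a\in J}f_a\Big).\]
\end{pro}
\begin{proof}
Let $\widetilde Y$ be the fiber product over $Y$ of the projective bundles $\mathbb P(F_a\oplus\mathcal O)$. It has Gorenstein canonical singularities and carries tautological sequences
\[0\to\mathcal O(-\xi_a)\to F_a\oplus\mathcal O\to Q_a\to0.\]
Each $Q_a$ is globally generated of rank $f_a$. The section $1$ of $\mathcal O$ induces a section $t_a$ of $Q_a$. The common zero scheme of the $t_a$ is the copy of $Y$ on which every tautological line is the summand $\mathcal O$. On this copy the map $F_a\to Q_a$ is an isomorphism. The divisor $D_a\sim\xi_a$ on which the $a$-th line lies in $F_a$ is disjoint from this copy of $Y$.

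Consider the globally generated bundles
\[Q:=E_1\oplus\bigoplus_{a\in J}Q_a,\qquad\widetilde E:=E_0\oplus\bigoplus_{a\in J}Q_a\otimes G_a\]
on $\widetilde Y$. Let $s$ be a section of $E$ that defines $X$. Through the maps $F_a\to Q_a$, the components of $s$ and the $t_a$ give a section of $Q\oplus\widetilde E$ whose zero scheme is $Z(s)\subset Y\subset\widetilde Y$. So $X$ is a regular component of $(\widetilde Y,Q\oplus\widetilde E)$, disjoint from every $D_a$, and $\det Q|_X=L|_X$.

The relative tangent bundle of $\widetilde Y\to Y$ is $\bigoplus_aQ_a(\xi_a)$, and $\det Q_a=\det F_a+\xi_a$. Hence
\begin{align*}
K_{\widetilde Y}&=K_Y-\sum_a(\det Q_a+f_a\xi_a),\\
\det(Q_a\otimes G_a)&=\det(F_a\otimes G_a)+g_a\xi_a.
\end{align*}
Using $K_Y+\det E=0$, we find
\begin{equation}\label{defect}
K_{\widetilde Y}+\det\widetilde E+\det Q\sim\sum_{a\in J}(g_a-f_a)D_a.
\end{equation}

Now cut by $\widetilde E$, applying lemma \ref{cutting} with $C=\bigcup_aD_a$. We get a variety $Z$ of dimension $n+\rk Q$ and a regular component $X'$ of $(Z,Q|_Z)$ disjoint from $C$. In particular no $D_a$ contains $Z$. By \eqref{defect}, $K_Z+\det Q|_Z$ is linearly equivalent to the effective divisor $\sum_a(g_a-f_a)D_a|_Z$, which misses $X'$. Proposition \ref{volumeBound} gives
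\[L^n\cdot X=(\det Q)^n\cdot X'\leq w(n+\rk Q).\qedhere\]
\end{proof}

\subsection{Statement of the result.}
Recall conditions (A) and (B) from the introduction.

\begin{theorem}\label{mainTheorem}
For all $n,k\geq1$ there is a constant $v(n,k)$ with the following property. Let $(Y,E)$ be a Calabi--Yau datum of dimension $n$ with a regular component $X$, and assume (A) or (B). Then some nef line bundle $L$ on $Y$ satisfies
\[0<L^n\cdot X\leq v(n,k).\]
For fixed $n$ and $k$, the varieties $X$ of this kind that have canonical singularities, together with their projective crepant resolutions, form a bounded set. Its smooth members have finitely many deformation types.
\end{theorem}

\begin{rem}
By lemma \ref{moving}, the condition on the singularities of $X$ is automatic for a general section.
\end{rem}

\subsection{Proof of the theorem.}
\begin{proof}[Proof of theorem \ref{mainTheorem}]
It suffices to find $L$. Boundedness then follows from theorem \ref{polarized}, applied to $L|_X$ or to its pullback to a crepant resolution.

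\smallskip\noindent$\bullet$ \textit{Assume (A).} The slopes $\mu_a:=\mu(E_a)$ are nef. Each $m\mu_a$ is the class of a line bundle on $Y$. Indeed, in the notation of proposition \ref{splitting}, the weight $m\mu$ is integral and Weyl invariant, hence a character of the structure group.

The line bundle $-K_Y$ is big and globally generated, so the morphism it defines is quasi-finite on a dense open set. By lemma \ref{moving} some regular component meets this set, so $-K_Y$ is big on every regular component. By lemma \ref{choice} we can number the summands so that
\[\delta:=(\mu_1+\dots+\mu_p)^n\cdot X>0\qquad\text{for some }p\leq n.\]
We will bound $\delta$. Then $L:=m(\mu_1+\dots+\mu_p)$ is as required.

Set $r_0:=r_0(k,2n)$, and cut by $\bigoplus_{a>p}E_a$. This gives a Calabi--Yau datum $(Z,E'_1\oplus\dots\oplus E'_p)$ of dimension $n$, with $Z\subset Y$, that has the following properties:
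\begin{enumerate}[label=(\roman*)]
\item each $E'_a$ is nonzero of slope $\mu_a|_Z$, and it either equals $E_a|_Z$ or has rank at most $r_0$;
\item the datum has a regular component, on which $\mu_1+\dots+\mu_p$ has degree $\delta$.
\end{enumerate}
Among all data with these properties, choose one with $\dim Z$ minimal. Let $E'_a$ be a summand of maximal rank $r$. We claim that $r\leq r_0$.

Suppose not. Then $E'_a=E_a|_Z$ and $\dim Z\leq n+pr\leq2nr$. The class $-K_Z-\det E'_a$ is nef, being the determinant of the other summands. By (ii) and lemma \ref{degree}, $-K_Z$ is big. So proposition \ref{splitting} gives $E'_a\simeq F^{\oplus g}$ with $\rk F\leq r_0$, and $g\geq2$. Cutting by $F^{\oplus(g-1)}$ replaces $E'_a$ with $F$, which has the same slope. This preserves (i) and (ii) and lowers $\dim Z$, a contradiction.

Hence $\dim Z\leq n+nr_0$. The class $\sum_a\det E'_a-\sum_a\mu_a$ is nef, so proposition \ref{volumeBound} with $R=0$ gives $\delta\leq w(n+nr_0)$.

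\smallskip\noindent$\bullet$ \textit{Assume (B).} By lemma \ref{choice} we can select at most $n$ of the factors $F_{ab}$ of rank at most $k$ so that the sum of their determinants is big on $X$. They occur in at most $n$ summands. Write each of these summands as $F_a\otimes G_a$, where $F_a$ is the product of its selected factors and $G_a$ is the product of the others, or $\mathcal O$ if there are none. Both bundles are globally generated, and $\rk F_a\leq k^n$.

Let $J$ index those of these summands with $\rk G_a\geq\rk F_a$. The others have rank less than $k^{2n}$, and we let $E_1$ be their direct sum. Let $E_0$ be the sum of the summands with no selected factor. The line bundle
\[L=\det E_1+\sum_{a\in J}\det F_a\]
is a nonnegative combination of the $\det F_{ab}$ in which every selected factor has positive coefficient. So it is nef, and it is big on $X$. Proposition \ref{tensor} gives $L^n\cdot X\leq w(n+nk^{2n})$.
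\end{proof}

\section{Applications and examples.}\label{sectionExamples}
In this section $n$ and $k$ are fixed. By the \textit{manifolds} of a Calabi--Yau datum we mean its smooth regular components.

\subsection{GIT quotients of linear spaces.}
Let a connected reductive group $G$ act linearly on $V$. Choose a stability for which the action on the semistable locus is free and $Y=V/\!/G$ is projective. Let $K$ be a representation with
\[\det K=\det V,\qquad\dim K=\dim Y-n,\]
such that the induced bundle $E$ on $Y$ is globally generated.

\begin{cor}\label{corGLSM}
Consider all such $(G,V,K)$ and all such stabilities, subject to the condition that $G$ acts on each irreducible summand of $K$ through a group of semisimple rank at most $k$. The resulting manifolds form a bounded set, and so have finitely many deformation types.
\end{cor}
\begin{proof}
The tangent bundle of $Y$ is the quotient of the bundles induced by $V$ and $\mathfrak g$. The character $\det\mathfrak g$ is trivial, so $\det E=-K_Y$. By \cite[Theorem 6]{BGLM}, a good quotient of an invariant open subset of $V$ is a Mori dream space whose Cox ring is of klt type. A projective variety with this property is of Fano type \cite{GOST}. Hence $-K_Y$ is big, and (A) holds.
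\end{proof}

For example, the corollary covers at once all models with gauge group $GL_2\times(\mathbb C^*)^N$, for all $N$ and all representations satisfying the assumptions above. With $k=1$ it covers all Calabi--Yau complete intersections of globally generated line bundles in these quotients, for every $G$.

\begin{rem}
In the setting of \cite[Section 6.2]{Ontani}, the three sums of Jeffrey--Kirwan residues compute the Euler number, the Hirzebruch genus and the elliptic genus of a general $Z(s)$, up to factors depending only on $n$. The components of $Z(s)$ are deformation equivalent by lemma \ref{moving}. So, for the models of corollary \ref{corGLSM}, these sums take finitely many values once they are divided by the number of components. The division is necessary, since taking the product with $(\mathbb P^1,\mathcal O(2))$ doubles all three.
\end{rem}

\subsection{Schur functors and quiver flag zero loci.}
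If the tautological bundles are themselves globally generated, a summand may involve any number of them. The reason is that the partitions which matter are automatically bounded.

\begin{lem}\label{partition}
Let $(Y,E)$ be a Calabi--Yau datum of dimension $n$ with a regular component $X$. Suppose that $E$ has a nonzero summand $S^\lambda U\otimes G$, with $U$ and $G$ globally generated and $\rk U=u$. If $\det U$ is not numerically trivial on $X$, then $|\lambda|\leq2u(n+1)$. In particular $\rk S^\lambda U\leq u^{2u(n+1)}$.
\end{lem}
\begin{proof}
Let $r$ be the rank of the summand, and cut by a complement of it. We obtain $Z$ of dimension $n+r$ such that
\[-K_Z-\frac{r|\lambda|}{u}\det U\quad\text{is nef}.\]
For an ample class $A$ on $Y$, the number $\det U\cdot A^{n-1}\cdot X$ is positive and is preserved by cutting. So the nef class $\det U$ is not numerically trivial on $Z$. We may assume $|\lambda|>0$, and then $\det U$ vanishes on $\overline{NE}(Z)_{K_Z\geq0}$. Theorem \ref{cone} gives a curve $C$ with $\det U\cdot C\geq1$ and $-K_Z\cdot C\leq2(n+r)$. Therefore $r|\lambda|/u\leq2(n+r)\leq2r(n+1)$.
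\end{proof}

\begin{cor}\label{corSchur}
Consider the Calabi--Yau data of dimension $n$ in which $-K_Y$ is big and $E$ is a direct sum of tensor products of Schur functors of globally generated bundles of rank at most $k$. Their manifolds form a bounded set.
\end{cor}
\begin{proof}
As in the proof of theorem \ref{mainTheorem}, $\det E$ is big on $X$. Hence so is the sum of the determinants of the Schur factors, and we may omit those that are numerically trivial on $X$. By lemma \ref{partition}, condition (B) holds with $k^{2k(n+1)}$ in place of $k$.
\end{proof}

Quiver flag varieties are projective quotients of linear spaces with globally generated tautological bundles. So the corollary applies to the quiver flag zero loci of \cite{Kalashnikov} with $\det E=-K_Y$ and dimension vector bounded by $k$, for all quivers at once.

\subsection{Products of Grassmannians.}
Let $Y=\prod_iG(k_i,N_i)$, with tautological subbundles $\mathcal S_i$ and quotient bundles $\mathcal Q_i$ of ranks $l_i=N_i-k_i$. We now allow Schur functors of the $\mathcal Q_i$, whose ranks are unbounded.

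\begin{cor}\label{corGrass}
Consider all products $Y=\prod_iG(k_i,N_i)$ with $k_i\leq k$, and all direct sums $E$ of irreducible globally generated homogeneous bundles with $\det E=-K_Y$ and $\rk E=\dim Y-n$. The resulting manifolds form a bounded set.
\end{cor}
\begin{proof}
Each irreducible summand is a tensor product over $i$ of bundles
\begin{equation}\label{factor}
S^\nu\mathcal S_i^\vee\otimes S^\lambda\mathcal Q_i\otimes\mathcal O_i(a),\qquad\nu_{k_i}=\lambda_{l_i}=0,\quad a\geq0.
\end{equation}
Call an index $i$ \textit{exceptional} if $l_i>2k+3$ and if $\nu=0$ and $a=0$ in \eqref{factor} for every summand.

The coefficient of $\mathcal O_i(1)$ in $\det E$ is $N_i>0$. So, if $i$ is not exceptional, some summand has a tensor factor which is a nontrivial Schur functor of a globally generated bundle of rank at most $2k+3$ and determinant $\mathcal O_i(1)$. By lemma \ref{partition}, this factor has rank bounded in terms of $n$ and $k$, unless $\mathcal O_i(1)$ is numerically trivial on $X$. Lemma \ref{exceptional} in the appendix shows that the sum of the $\mathcal O_i(1)$ over the nonexceptional indices is big on $X$. Hence (B) holds, with a bound depending only on $n$ and $k$.
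\end{proof}

\subsection{Example: determinantal loci.}
Let $B$ be a smooth projective variety of dimension $n+\kappa^2$, and let $A_1,A_2$ be bundles on $B$ of the same rank $N\geq\kappa\geq1$. Assume that
\[-K_B=\kappa(\det A_2-\det A_1),\]
and that $A_1^\vee\otimes A_2\otimes L^{-1}$ is globally generated for some big and globally generated line bundle $L$. The locus where a general map $A_1\to A_2$ has corank at least $\kappa$ has a standard resolution. It is the zero locus of the induced section of
\[E=\mathcal S^\vee\otimes A_2=L\otimes(\mathcal S^\vee\otimes A_2\otimes L^{-1})\]
on the Grassmann bundle $Y=G(\kappa,A_1)$. We have
\[K_Y=K_B-N\det\mathcal S^\vee-\kappa\det A_1=-\det E.\]
If the zero locus is nonempty, then by lemma \ref{moving} one of its components passes over a general point of $B$. This component is birational to its image, so $L$ is big on it. Thus (B) holds with $k=1$. The components of these resolutions have finitely many deformation types in each dimension, as $B$, the bundles, the size $N$ and the corank $\kappa$ all vary.

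\appendix
\section{Completion of proofs.}
\begin{lem}\label{exceptional}
In the situation of corollary \ref{corGrass}, the sum of the $\mathcal O_i(1)$ over the nonexceptional indices is big on every regular component.
\end{lem}
\begin{proof}
We first list the summands that involve an exceptional index $i$. Write $l=l_i$. A summand $S^\lambda\mathcal Q_i\otimes F$, with $\lambda\neq0$ and $F$ pulled back from the other factors, contributes
\[\frac{|\lambda|\dim S^\lambda\mathbb C^l}{l}\,\rk F\]
to the coefficient $l+k_i$ of $\mathcal O_i(1)$ in $\det E$. A nontrivial irreducible representation of $SL_l$, other than the standard one and its dual, has dimension at least $l(l-1)/2$. For such a representation we get $|\lambda|\leq2(l+k)/(l-1)<3$. So $S^\lambda\mathcal Q_i$ is one of
\[\mathcal Q_i,\qquad\Lambda^2\mathcal Q_i,\qquad\Lambda^{l-1}\mathcal Q_i,\qquad\Sym^2\mathcal Q_i,\]
and the contribution is $\rk F$ times $1$, $l-1$, $l-1$, $l+1$ respectively. In the last three cases $\rk F=1$, because $2(l-1)>l+k$.

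A summand that involves two exceptional indices $i,j$ is therefore of the form $\mathcal Q_i\otimes\mathcal Q_j\otimes F'$. The inequalities $l_j\rk F'\leq l_i+k$ and $l_i\rk F'\leq l_j+k$ force $\rk F'=1$ and $|l_i-l_j|\leq k$.

Call a summand that involves $i$ \textit{light} if it is $\mathcal Q_i\otimes F$ with $F$ pulled back from the nonexceptional factors, and \textit{heavy} otherwise. A heavy summand contributes more than $2k$, and it leaves at most $2k$ for all the other summands. So at most one heavy summand involves $i$. Let $f_i$ be the total rank of the bundles $F$ in the light summands. There are three cases:
\begin{enumerate}
\item there is no heavy summand, or it is an exterior power of $\mathcal Q_i$ twisted by a line bundle, and then $f_i\geq k_i$;
\item the heavy summand is a twist of $\Sym^2\mathcal Q_i$, and then $f_i=k_i-1$;
\item the heavy summand is a twist of $\mathcal Q_i\otimes\mathcal Q_j$, and then $f_i+f_j=k_i+k_j$.
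\end{enumerate}

Let $(x,s)$ be a general point of the variety $\mathcal X$ from the proof of lemma \ref{moving}. From now on all bundles stand for their fibers at $x$. A tangent vector to $Z(s)$ at $x$ which is killed by the projection to the nonexceptional factors is a collection of maps $\phi_i:\mathcal S_i\to\mathcal Q_i$, indexed by the exceptional $i$. We show that they all vanish.

The sections of a light summand form the space $\mathbb C^{N_i}\otimes H^0(F)$. Evaluating the second factor at $x$ maps the sections that vanish at $x$ onto $\mathcal S_i\otimes F$. So the light components of $s$ determine a general linear map $\mathbb C^{f_i}\to\mathcal S_i$, and tangency says that $\phi_i$ kills its image. Thus $\phi_i=0$ whenever $f_i\geq k_i$, which settles case (1).

In case (2) the map $\phi_i$ kills a hyperplane, so $\phi_i=\eta\otimes q$ with $\eta\in\mathcal S_i^\vee$ and $q\in\mathcal Q_i$. The heavy component of $s$ gives a general element of the kernel of $\Sym^2\mathbb C^{N_i}\to\Sym^2\mathcal Q_i$. Its image in $\mathcal S_i\otimes\mathcal Q_i$ is a general, hence injective, map $\tau:\mathcal S_i^\vee\to\mathcal Q_i$. Tangency says that $q\cdot\tau(\eta)=0$ in $\Sym^2\mathcal Q_i$, so $\phi_i=0$.

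In case (3) we may assume $f_i\geq k_i$, after exchanging $i$ and $j$ if necessary. Then $\phi_i=0$. The heavy component of $s$ determines a general, hence surjective, map $\tau:\mathcal Q_i^\vee\to\mathcal S_j$. Tangency says that $\phi_j\circ\tau=0$, so $\phi_j=0$.

The projection to the nonexceptional factors is therefore generically finite on the component of $Z(s)$ through $x$. This proves the claim for that component, and lemma \ref{moving} gives it for all the others.
\end{proof}

\end{document}
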